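\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lw}{lw}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{A short proof of the lattice point formula for Schreyer's tetragonal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Castryck and Cools showed that Schreyer's invariants $b_1,b_2$ of a tetragonal curve on a toric surface can be found by counting lattice points in its Newton polygon. Their proof depends on a classification of the lattice polygons of width two. We give a short proof that needs no classification. It rests on one binomial relation and on the fact that a canonical divisor has degree $2g-2$.
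\end{abstract}

\section{Introduction}\label{sec_intro}

Throughout, $k$ is an algebraically closed field of characteristic $0$ and $\TT^2=(k^*)^2$. A two-dimensional lattice polygon $\Gamma\subset\RR^2$ gives a monomial map
\[
\varphi_\Gamma:\TT^2\hookrightarrow\PP^{\sharp(\Gamma\cap\ZZ^2)-1}:(x,y)\mapsto(x^iy^j)_{(i,j)\in\Gamma\cap\ZZ^2},
\]
and the closure of its image is the toric surface $\Tor(\Gamma)$. We write $\partial\Gamma$ for the boundary, $\Gamma^{(1)}$ for the convex hull of the interior lattice points, and $\Gamma^{(2)}$ for $(\Gamma^{(1)})^{(1)}$. Unimodular equivalence is denoted by $\cong$. The lattice width $\lw(\Gamma)$ is the least $w$ such that $\Gamma$ is equivalent to a polygon in $\RR\times[0,w]$.

Let $f\in k[x^{\pm1},y^{\pm1}]$ be irreducible, with two-dimensional Newton polygon $\Delta$. Let $U_f\subset\TT^2$ be its zero locus and $C_f$ the smooth projective model of $U_f$. For a face $\tau$ of $\Delta$, possibly $\Delta$ itself, let $f_\tau$ be the part of $f$ supported on $\tau$. One calls $f$, and any curve isomorphic to $C_f$, \emph{$\Delta$-non-degenerate} if no $f_\tau$ has a common zero in $\TT^2$ with both of its partial derivatives. We use two standard facts about such curves.
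\begin{itemize}
\item[(i)] The monomials $x^iy^j$ with $(i,j)\in\Delta^{(1)}\cap\ZZ^2$ form a basis of the Riemann--Roch space of a canonical divisor \cite{Khovanskii}. So the \emph{genus} is $g=\sharp(\Delta^{(1)}\cap\ZZ^2)$. If $C_f$ is non-hyperelliptic and $g\geq3$, then $\Delta^{(1)}$ is two-dimensional and $\varphi_{\Delta^{(1)}}$ induces a canonical embedding, with image $C_f^{\mathrm{can}}\subset\Tor(\Delta^{(1)})\subset\PP^{g-1}$.
\item[(ii)] Put $\Sigma=\conv\{(0,0),(1,0),(0,1)\}$ and $\Upsilon=\conv\{(-1,-1),(1,0),(0,1)\}$. The \emph{gonality} is $d-1$ if $\Delta\cong d\Sigma$ with $d\geq2$, it is $3$ if $\Delta\cong2\Upsilon$, and it is $\lw(\Delta)$ in all other cases; see \cite[\S6]{pencils}, which builds on \cite{Kawaguchi}.
\end{itemize}
To a tetragonal curve, Schreyer \cite[(6.2)]{Schreyer} attached two integers $b_1\geq b_2$ that govern the syzygies of its canonical model; we recall them in Section~\ref{sec_schreyer}. The purpose of this note is to give a simpler proof of the following result.

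\begin{theorem}[Castryck--Cools {\cite[Thm.\,1]{CC}}]\label{thm_main}
Schreyer's invariants of a tetragonal $\Delta$-non-degenerate curve satisfy $\{b_1,b_2\}=\{B,B^{(1)}\}$, where
\[
B=\sharp(\partial\Delta^{(1)}\cap\ZZ^2)-4,\qquad B^{(1)}=\sharp(\Delta^{(2)}\cap\ZZ^2)-1.
\]
\end{theorem}

\begin{example}\label{ex_eight}
The polynomial $f=1-x^2y^4-x^6y^2$, taken from \cite[\S4]{CC}, defines a tetragonal curve of genus $8$. Here
\[
\Delta^{(1)}=\conv\{(1,1),(2,1),(5,2),(3,3),(2,3)\}
\]
has five boundary and three interior lattice points. Hence $b_1=B^{(1)}=2$ and $b_2=B=1$.
\end{example}

\noindent The proof in \cite{CC} also starts from (i) and (ii). It finds the class of $\Tor(\Delta^{(1)})$ in Schreyer's scroll by means of the Ehrhart polynomial and Pick's theorem, and then intersects this surface with one of Schreyer's. To conclude, it needs the inequality
\begin{equation}\label{eq_ineq}
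B^{(1)}\leq B+1.
\end{equation}
This is the laborious part. It is extracted from a list of all polygons with $B\leq B^{(1)}$ \cite[Lem.\,9]{CC}, which relies on Koelman's classification in width two \cite{Koelman} and on the theory of outward shifts of edges. Later work extends the formula to higher gonality under extra conditions on $\Delta$ \cite[\S2]{P1P1}, and studies the whole Betti table \cite{CCDL}. In the latter paper \eqref{eq_ineq} reappears as the hypothesis $\sharp(\partial\Delta^{(1)}\cap\ZZ^2)\geq g/2+1$, which for width two is again taken from that list.

We keep from \cite{CC} the idea of comparing $\Tor(\Delta^{(1)})$ with Schreyer's surfaces, but we work with its equation. This is a single binomial, whose degree is the class of the surface. The main new point is that the same binomial proves \eqref{eq_ineq} in a few lines, by counting the zeros of one coordinate on the curve (Lemma~\ref{lem_ineq}). No classification, outward shifts or volumes are needed, and no result of \cite{CC} is used.

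Some ingredients have appeared before. The description of the scroll by the rows of $\Delta^{(1)}$ comes from \cite[\S9]{pencils}. Our expression for $B$ in terms of these rows is a case of a formula in \cite[\S2.3]{P1P1}, obtained there from a volume computation. The binomial is a twisted form of the conic that Wood \cite{Wood} uses for quartic rings of binary quartic forms. Finally, the zero count is a slight sharpening of the one behind the classical bound $(2g-2)/4$ on the scrollar invariants.

\begin{remark}
Non-degeneracy enters only through (i) and (ii). The proof therefore applies equally to arbitrary smooth tetragonal curves on toric surfaces, to which these facts extend; see \cite[\S4]{pencils}.
\end{remark}

\section{Schreyer's tetragonal invariants}\label{sec_schreyer}

Let $C\subset\PP^{g-1}$ be a canonical tetragonal curve, so that $g\geq5$, and choose a $g^1_4$ on it. We recall the following from \cite[\S\S1--2 and (6.2)]{Schreyer}. Each divisor of the pencil spans a plane, and these planes sweep out a rational normal scroll $S$. It is the image of a birational morphism
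\[
\mu:\PP(\EE)\to S,\qquad \EE=\OO_{\PP^1}(e_0)\oplus\OO_{\PP^1}(e_1)\oplus\OO_{\PP^1}(e_2),
\]
where $e_j\geq0$ and $e_0+e_1+e_2=g-3$. We do not order the $e_j$. Let $H$ be the pull-back of the hyperplane class and $R$ the class of a fiber of $\PP(\EE)\to\PP^1$. There are homogeneous coordinates $s,t$ of class $R$ and $u_j$ of class $H-e_jR$, in which $\mu$ is given by the $g$ monomials $s^{e_j-m}t^mu_j$ with $0\leq m\leq e_j$.

The strict transform $C'\subset\PP(\EE)$ of $C$ satisfies $H\cdot C'=2g-2$ and $R\cdot C'=4$. It is the complete intersection of two surfaces
\[
Y=\{q_1=0\}\sim2H-b_1R,\qquad Z=\{q_2=0\}\sim2H-b_2R,
\]
with $b_1\geq b_2$ and $b_1+b_2=g-5$. The integers $b_1,b_2$ depend only on $C$, and if $b_1>b_2$ then so does the surface $\mu(Y)\subset\PP^{g-1}$.

For $m\in\ZZ$, twisting the Koszul complex of $q_1,q_2$ gives an exact sequence
\[
0\to\OO(-2H+(g-5-m)R)\to\bigoplus_{i=1}^2\OO((b_i-m)R)\to\mathcal{I}_{C'}(2H-mR)\to0.
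\]
The first term restricts to $\OO_{\PP^2}(-2)$ on each fiber, so it has no cohomology. Hence every form $q$ of class $2H-mR$ that vanishes on $C'$ can be written as
\begin{equation}\label{eq_koszul}
q=h_1q_1+h_2q_2,
\end{equation}
where $h_i\in k[s,t]$ is homogeneous of degree $b_i-m$, and is zero if $b_i<m$.

We prove Theorem~\ref{thm_main} in the more precise form given in \cite[Thm.\,7]{CC}.

\begin{theorem}\label{thm_precise}
Let $f$ be $\Delta$-non-degenerate, with $C_f$ tetragonal. Then $\{b_1,b_2\}=\{B,B^{(1)}\}$. If $B>B^{(1)}$, then $\mu(Y)=\Tor(\Delta^{(1)})$ for the canonical model $C_f^{\mathrm{can}}$.
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} Write $\Gamma=\Delta^{(1)}$. We may assume that $\Gamma\subset\RR\times[0,2]$ and that $x:C_f\to\PP^1$ has degree $4$. Indeed, by (ii) either $\lw(\Delta)=4$ or $\Delta\cong5\Sigma$. In the first case, move $\Delta$ into $\RR\times[-1,3]$. In the second case $C_f$ is a smooth plane quintic, and we may take $\Gamma=2\Sigma$, so that $\varphi_\Gamma$ is the Veronese map. A linear change of coordinates on $\PP^2$, which preserves the Veronese surface, then makes $x$ the projection from a point of the curve.

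For general $\alpha\in k^*$, the fiber $x^{-1}(\alpha)$ consists of four points $(\alpha,\beta)\in U_f$, whose images under $\varphi_\Gamma$ span a plane. Now
\[
\varphi_\Gamma(\alpha,\beta)=v_0+\beta v_1+\beta^2v_2,
\]
where the vector $v_j$ has entry $\alpha^i$ at each lattice point $(i,j)$ in row $j$ of $\Gamma$, and zeros elsewhere. So all three rows are non-empty, and the plane is spanned by $v_0,v_1,v_2$. Let row $j$ run from $(l_j,j)$ to $(r_j,j)$. It follows that $e_j=r_j-l_j$, that the coordinate of $\mu$ indexed by $(i,j)$ is $s^{r_j-i}t^{i-l_j}u_j$, and that $\varphi_\Gamma=\mu\circ\psi$ for
\[
\psi:\TT^2\hookrightarrow\PP(\EE):(x,y)\mapsto(s,t;u_0,u_1,u_2)=(1,x;\,x^{l_0},x^{l_1}y,x^{l_2}y^2).
\]
The curve $C'$ is the closure of $\psi(U_f)$.

\medskip
\noindent\emph{Step 2: the binomial.} Put
\[
a=l_0+l_2-2l_1,\qquad a'=2r_1-r_0-r_2,\qquad\text{so that}\quad a+a'=2e_1-e_0-e_2.
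\]
The slice of $\Gamma$ at height $1$ begins at $\min\{l_1,(l_0+l_2)/2\}$, and $l_1$ is its first integer. So either $a\geq0$ and the slice begins at $l_1$, or $a=-1$ and it begins at $l_1-\frac12$. The same holds for $a'$ at the other end. Let $n\in\{0,1,2\}$ count how many of $a,a'$ equal $-1$. The lattice points of $\partial\Gamma$ are then rows $0$ and $2$, together with $2-n$ points of row $1$. Therefore
\begin{equation}\label{eq_count}
B=e_0+e_2-n,\qquad B^{(1)}=e_1+n-2,\qquad B+B^{(1)}=g-5=b_1+b_2.
\end{equation}
On $\psi(\TT^2)$ we have the homogeneous relation $u_0u_2=s^{a'}t^au_1^2$. Write $s^{a'}t^a=\nu/\lambda$ with coprime monomials $\lambda,\nu\in k[s,t]$. Then $\deg\lambda=n$, so
\[
q=\lambda u_0u_2-\nu u_1^2\qquad\text{has class}\qquad2H-(e_0+e_2-n)R=2H-BR.
\]
The polynomial $q$ is irreducible, being linear in $u_0$ with coprime coefficients. Its zero locus $T'$ is thus the closure of $\psi(\TT^2)$. In particular $C'\subset T'$ and $\mu(T')=\Tor(\Gamma)$.

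\medskip
\noindent\emph{Step 3: comparison.} Write $q=h_1q_1+h_2q_2$ as in \eqref{eq_koszul}, with $m=B$.
\begin{itemize}
\item If $h_2=0$, then $h_1$ is constant because $q$ is irreducible. So $b_1=B$ and $Y=T'$.
\item If $h_2\neq0$, then $b_2\geq B$. By \eqref{eq_count} and Lemma~\ref{lem_ineq} below,
\[
2b_2\leq b_1+b_2=B+B^{(1)}\leq2B+1,
\]
so $b_2=B$.
\end{itemize}
In both cases the other invariant is $B^{(1)}$, by \eqref{eq_count}. In the second case $B=b_2\leq b_1=B^{(1)}$. So if $B>B^{(1)}$ we are in the first case, and $\mu(Y)=\Tor(\Gamma)$.
\end{proof}

\noindent It remains to prove \eqref{eq_ineq}, for which only Steps 1 and 2 are needed.

\begin{lemma}\label{lem_ineq}
Under the hypotheses of Theorem~\ref{thm_precise}, one has $B^{(1)}\leq B+1$.
\end{lemma}

\begin{proof}
The coordinate $u_1$ does not vanish identically on $C'$. By \eqref{eq_count}, its number of zeros on $C'$, counted with multiplicity, is
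\[
N=(H-e_1R)\cdot C'=2g-2-4e_1=2(B-B^{(1)})+4n.
\]
\begin{itemize}
\item If $n=0$, then $N\geq0$ says that $B^{(1)}\leq B$.
\item If $n=1$, take a point of $C'$ above the zero of $\lambda$. There $\nu\neq0$, so $q=0$ forces $u_1=0$. Hence $N>0$, which says that $B^{(1)}<B+2$.
\item If $n=2$, then $a+a'=-2$ gives $e_0+e_2=2e_1+2$, so $B^{(1)}=e_1\leq2e_1=B$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
In the second case of Step 3, $h_2$ is a non-zero constant, so $q$ can replace $q_2$. Thus $T'$ can always be taken as one of Schreyer's two surfaces. In Example~\ref{ex_eight} we have $(e_0,e_1,e_2)=(1,3,1)$, and we can take
\[
q_1=u_0^2-u_2^2-t^4u_1^2,\qquad q_2=q=tu_0u_2-s^5u_1^2.
\]
Here $n=1$, the coordinate $u_1$ vanishes at the two points of $C'$ above $t=0$, and equality holds in Lemma~\ref{lem_ineq}.
\end{remark}

\section{Intrinsicness for tetragonal curves}\label{sec_intrinsic}

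The proof of Theorem~\ref{thm_main} is now complete. We close by noting that its main application, case (e) in \cite[\S1]{CC}, does not need the classification either. The finer statements of \cite[\S4]{CC}, which name the exceptional polygons, do use it, and we do not reprove them.

\begin{corollary}[Castryck--Cools]
Let $C$ be a tetragonal curve with $b_1\geq b_2+2$ that is both $\Delta$-non-degenerate and $\Delta'$-non-degenerate. Then $\Delta^{(1)}\cong\Delta'^{(1)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_precise} and Lemma~\ref{lem_ineq}, both polygons have $B=b_1>B^{(1)}$. So after a projective transformation, both $\Tor(\Delta^{(1)})$ and $\Tor(\Delta'^{(1)})$ equal $X=\mu(Y)$.

We finish with a standard argument from toric geometry; compare \cite{Demazure}. The stabilizer $G\subset\mathrm{PGL}_g(k)$ of $X$ is a linear algebraic group. It acts faithfully on $X$, because $X$ is irreducible and spans $\PP^{g-1}$. A torus acting faithfully on an irreducible surface has dimension at most $2$, so the two toric structures give maximal tori of $G$. Any two maximal tori are conjugate \cite[Cor.\,11.3]{Borel}. Conjugation identifies their character lattices, and it matches their sets of weights on $k^g$, which are defined up to translation. These sets are $\Delta^{(1)}\cap\ZZ^2$ and $\Delta'^{(1)}\cap\ZZ^2$.
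\end{proof}

\end{document}
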